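\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[linkcolor=blue,colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\hat}{\widehat}

\numberwithin{equation}{section}

\title[Rational points of typical height]{Variance and small-scale equidistribution for rational points of typical height on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

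\begin{document}

\begin{abstract}
Burrin and Gr\"obner showed that the number of rational points of height $n$ in a randomly centered cap on $S^2$ has variance at most $n^\eps$ times its mean. We prove a bound of the same strength at every center, in mean square over the height, together with a maximal version. For almost all odd $n$ this gives equidistribution in all caps of radius $n^{-2/7+\eps}$, below the scale $n^{-1/4}$ reached by the Ramanujan bound, and lowers the bound for the covering exponent from $2$ to $7/4$. We also prove that for almost all odd $n$ the variance is asymptotic to the mean at all radii up to $(\log n)^{-1/4-\eps}$, show that this range is sharp, and determine the maximal order of the factor $n^\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic point sets on the sphere are expected to imitate random ones down to very small scales. Two basic tests of this expectation are the variance of the number of points in a small cap and the size of the largest cap that fails to receive its share of points. We apply both to the rational points of height $n$,
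$$
\Omega_n=\{n^{-1}\mathbf x \mid \mathbf x\in\Z^3 \text{ primitive},\ |\mathbf x|=n\}\subset S^2.
$$
This set is empty for even $n$, and all heights below are odd. If $\chi$ is the primitive character modulo $4$, then $|\Omega_n|=6n\prod_{p\mid n}(1-\chi(p)/p)$. Let $\mu$ be the normalized area measure and let $C_R(\alpha)=\{x\in S^2:|x-\alpha|<R\}$, so that $\mu(C_R)=R^2/4$. We write
$$
D_n(\alpha,R)=|\Omega_n\cap C_R(\alpha)|-|\Omega_n|\mu(C_R),\qquad V(n,R)=\int_{S^2}D_n(\alpha,R)^2\,d\mu(\alpha).
$$
Bourgain, Rudnick, and Sarnak \cite{BRS} bounded the analogous variance for lattice points of squarefree norm under the Lindel\"of Hypothesis. Burrin and Gr\"obner proved the corresponding bound for $\Omega_n$ unconditionally.

\begin{thm}[{\cite[Thm 1.2]{BG}}]\label{thm:BG}
For odd $n$ and any $\eps>0$ we have $V(n,R)\ll n^\eps|\Omega_n|\mu(C_R)$.
\end{thm}

They deduce that almost all caps of radius $n^{-1/2+\delta}$ receive their share of points. For a prescribed cap they need $R\geq n^{-1/4+\delta}$ \cite[Thm 1.4]{BG}. The exponent $1/4$ results from applying Deligne's bound to each term of a spectral expansion, a method that goes back to Lubotzky, Phillips, and Sarnak \cite{LPS}.

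We strengthen Theorem \ref{thm:BG} by letting the height vary. First, the average over the center can be dropped, with no Diophantine condition on $\alpha$.

\begin{thm}\label{thm:center}
For any $\eps>0$ we have, uniformly for $\alpha\in S^2$ and $X^{-1}\leq R\leq1$,
$$
\sum_{n\leq X}D_n(\alpha,R)^2\ll X^\eps\sum_{n\leq X}|\Omega_n|\mu(C_R).
$$
\end{thm}

Up to the factor $X^\eps$, both the bound and the range are best possible. For the bound this follows from Theorem \ref{thm:power} below, and for the range it suffices to take $\alpha$ rational. Our main result allows the center to depend on the height.

\begin{thm}\label{thm:maximal}
For any $\eps>0$ we have, uniformly for $X^{-2/7}\leq R\leq 1$,
$$
\frac1X\sum_{n\leq X}\ \sup_{\alpha\in S^2}D_n(\alpha,R)^2\ll X^\eps\,\frac{(XR^2)^2}{(X^2R^7)^{1/4}}.
$$
\end{thm}

\begin{coro}\label{coro:equi}
Fix $0<\delta<2/7$. For all but $O(X^{1-\delta/2})$ odd $n\leq X$ we have
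$$
\frac{|\Omega_n\cap C_R(\alpha)|}{|\Omega_n|\mu(C_R)}=1+O(n^{-\delta/3})
$$
simultaneously for all $\alpha\in S^2$ and all $n^{-2/7+\delta}\leq R\leq1$. For each prescribed $\alpha$ the same holds in the range $n^{-1/2+\delta}\leq R\leq 1$, with an exceptional set of the same size depending on $\alpha$.
\end{coro}

An expansion in Hecke eigenfunctions $P$ turns $D_n(\alpha,R)$ into a linear form in Hecke eigenvalues, with coefficients $P(x_0)P(\alpha)$, where $x_0=(1,0,0)$. We bound these coefficients in mean square through the norm of a theta series, a device due to Steiner \cite{Steiner} and developed in \cite{KNS}. The new input is a count of pairs of rational points of equal height at nearly the same distance from $\alpha$. The large sieve then gives Theorem \ref{thm:center}.

A union bound over the centers leads back to the exponent $1/4$. To go further, we sort the heights according to their worst center and apply the Hal\'asz--Montgomery method \cite{Montgomery} to each class. This produces, for pairs of heights $m,n$, twisted sums of Kloosterman sums of the kind met in \cite{BKS}. We cannot bound these sharply one at a time. However, they depend essentially only on the product $mn$, whose range is long enough for a sharp fourth moment estimate.

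\subsection{Covering and Diophantine approximation}

Let $R(\Omega_n)$ be the covering radius of $\Omega_n$. The covering exponent of a sequence of heights is the upper limit of $\log|\Omega_n|/\log(1/\mu(C_{R(\Omega_n)}))$. It lies between $1$ and $2$; see \cite{Sarnak} and \cite[\S1.1]{BG}. In what follows, ``almost all'' refers to a set of density one among the odd integers.

\begin{coro}\label{coro:covering}
For almost all odd $n$ we have $R(\Omega_n)\leq n^{-2/7+o(1)}$, so the covering exponent along these heights is at most $7/4$. For each $\alpha\in S^2$ and almost all odd $n$, there is a rational point of height exactly $n$ within distance $n^{-1/2+o(1)}$ of $\alpha$.
\end{coro}

\subsection{The variance conjecture}

We next examine the factor $n^\eps$ in Theorem \ref{thm:BG}. Put
$$
\rho(n,R)=\frac{V(n,R)}{|\Omega_n|\mu(C_R)}.
$$
For the lattice points of norm $N$, Bourgain, Rudnick, and Sarnak conjectured that the corresponding ratio tends to $1$ in polynomially small caps \cite[Conj.~1.6]{BRS}, and they announced a proof for almost all $N$. Humphries and Radziwi\l\l\ \cite{HR} proved the asymptotic for certain thin annuli. They also showed that it fails, for almost all squarefree $N\equiv3\pmod 8$, in caps of area $(\log N)^{-\delta}$ with $\delta<1/16$. Upper bounds of the conjectured order are due to Shubin \cite{Shubin} under GRH and to Lutsko \cite{Lutsko} on average over $N$. Statements about almost all $N$ do not reach the squares $N=n^2$, where we use the multiplicativity of Hecke eigenvalues instead.

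\begin{thm}\label{thm:power}
There are absolute constants $c_0,B>0$ such that, for $X\geq2$ and $0<R_0\leq1$,
$$
\sum_{n\leq X}\ \sup_{0<R\leq R_0}|\rho(n,R)-1|\ll XR_0^{c_0}(\log X)^B.
$$
\end{thm}

In particular $\rho(n,R)\to1$ uniformly for $R\leq n^{-\delta}$, outside a set containing $O(X^{1-c_0\delta/2})$ heights up to $X$, for each fixed $0<\delta\le1$. For almost all heights we can locate the scale at which the random model breaks down.

\begin{thm}\label{thm:threshold}
Fix $0<\eps<1/4$. As $n\to\infty$ through almost all odd integers,
\begin{enumerate}
\item[(i)] $\rho(n,R)\to1$ uniformly for $0<R\leq(\log n)^{-1/4-\eps}$;
\item[(ii)] $\rho(n,R)\to0$ uniformly for $(\log n)^{-1/4+\eps}\leq R\leq1$.
\end{enumerate}
\end{thm}

If every height is allowed, the factor $n^\eps$ cannot be removed, and its true size is as follows.

\begin{thm}\label{thm:worst}
As $n$ runs through all odd integers,
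$$
\limsup_{n\to\infty}\ \frac{\log\log n}{\log n}\,\log\sup_{0<R\leq1}\rho(n,R)=\log4.
$$
\end{thm}

All these results are unconditional. They fall short of what is expected in two respects. The exponent $2/7$ should be $1/2$, and in polynomially small caps there should be no exceptional heights. We prove neither statement.

Throughout, $e(t)=e^{2\pi it}$, $d(n)$ is the divisor function, and $\omega(n)$ counts distinct prime factors. Implied constants may depend on $\eps$ and $\delta$. In upper bounds the value of $\eps$ may change from line to line.

\section{Spherical Caps and Hecke Eigenfunctions}

\subsection{Spherical caps}

Let $\cH_\nu$ be the space of spherical harmonics of degree $\nu$, and let $L_\nu$ be the Legendre polynomial. By the Funk--Hecke formula, integration over caps of radius $R$ acts on $\cH_\nu$ by the scalar
$$
h_R(\nu)=\frac12\int_t^1L_\nu(u)\,du,\qquad t=1-R^2/2.
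$$

\begin{lm}\label{lm:cap}
For $0<R\leq3/2$ and $\nu\geq1$ we have
$$
h_R(\nu)\ll R^2(1+R\nu)^{-3/2},\qquad h_R(\nu)-h_R(\nu+1)\ll R^3(1+R\nu)^{-3/2}.
$$
If $R\nu\leq1$, then $h_R(\nu)\geq\mu(C_R)/2$.
\end{lm}

\begin{proof}
In terms of Jacobi polynomials, and using \cite[(4.5.4)]{Szego} for the difference,
$$
h_R(\nu)=\frac{1-t^2}{4\nu}P^{(1,1)}_{\nu-1}(t),\qquad h_R(\nu)-h_R(\nu+1)=\frac{(1-t^2)(1-t)}{4\nu}P^{(2,1)}_{\nu-1}(t).
$$
The upper bounds follow from $P^{(a,1)}_{\nu-1}(t)\ll\nu^a(1+R\nu)^{-a-1/2}$ \cite[Thm 7.32.2]{Szego}. The lower bound follows from $L_\nu(u)\geq1-\frac12\nu(\nu+1)(1-u)$.
\end{proof}

\subsection{Quaternionic Hecke operators}

Identify $S^2$ with the pure quaternions of norm one, so that $x_0=i$. Let $\cO$ be the Hurwitz order and put
$$
(T_nF)(x)=\frac1{24}\sum_{\gamma\in\cO,\ \mathrm{nr}(\gamma)=n}F(\gamma x\gamma^{-1}).
$$
For $\nu\geq1$, the $\cO^\times$-invariant part of $\cH_\nu$ has a real orthonormal basis $\cB_\nu$ with $T_nP=\sqrt n\,\lambda_P(n)P$ for all $n\ge1$. By the Eichler correspondence \cite{Eichler}, the series
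$$
f_P(z)=\sum_{n\geq1}\lambda_P(n)n^{\nu+1/2}e(nz),\qquad P\in\cB_\nu,
$$
are the distinct normalized newforms of weight $k=2\nu+2$ on $\Gamma_0(2)$. As the level is squarefree, none of them has complex multiplication and no two are twists of each other. For $K\geq1$ let $\cF_K$ be the union of the $\cB_\nu$ with $K/2<\nu\leq K$.

Besides Deligne's bound $|\lambda_P(n)|\leq d(n)$, we use three known results. The Rankin--Selberg method and \cite{HL} give the Petersson norm
\begin{equation}\label{eq:norm}
\|f_P\|^2=k^{o(1)}(4\pi)^{-k}\Gamma(k).
\end{equation}
By \eqref{eq:norm} and duality, the large sieve of Deshouillers and Iwaniec \cite[Thm 2]{DI} gives
\begin{equation}\label{eq:DI}
\sum_{n\leq X}\Big|\sum_{P\in\cF_K}a_P\lambda_P(n)\Big|^2\ll(XK)^\eps(K^2+X)\sum_P|a_P|^2.
\end{equation}
Finally, let $\mu_{\rm ST}$ be the Sato--Tate measure on $[-2,2]$. For $P\neq P'$ of degree at most $K$, intervals $I,I'$ and $x\geq3$, Thorner \cite[Thm 2.1]{Thorner} proved that
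\begin{equation}\label{eq:ST}
\frac{\#\{p\leq x:\lambda_P(p)\in I,\ \lambda_{P'}(p)\in I'\}}{\pi(x)}=\mu_{\rm ST}(I)\mu_{\rm ST}(I')+O\Big(\frac{\log(K\log x)}{\sqrt{\log x}}\Big)
\end{equation}
with an absolute implied constant.

\subsection{Weyl sums}

Put $W_n(P)=\sum_{x\in\Omega_n}P(x)$. The group $\cO^\times$ preserves $\Omega_n$ and permutes the six points of $\Omega_1$ transitively. Hence $W_1(P)=6P(x_0)$ for $P\in\cB_\nu$, and the addition formula gives
\begin{equation}\label{eq:addition}
\sum_{P\in\cB_\nu}P(\alpha)W_n(P)=(2\nu+1)\sum_{x\in\Omega_n}L_\nu(\scal{x,\alpha}).
\end{equation}
For odd $n$, the Eichler commutation relation (see \cite[\S3.3 and App.~B]{BG}) yields
\begin{equation}\label{eq:shimura}
6P(x_0)\sqrt n\,\lambda_P(n)=\sum_{m\mid n}(1*\chi)(n/m)\,W_m(P).
\end{equation}
The elements of norm $2$ in $\cO$ are the unit multiples of $1+i$, and $1+i$ fixes $x_0$. Thus $\sqrt2\lambda_P(2)=1$ whenever $P(x_0)\neq0$. Since $\lambda_P(2n)=\lambda_P(2)\lambda_P(n)$, the identity \eqref{eq:shimura} holds for even $n$ too.

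Let $\kappa$ be the Dirichlet inverse of $1*\chi$. For odd $n$ we obtain
\begin{equation}\label{eq:weyl}
W_n(P)=6P(x_0)\sum_{m\mid n}\kappa(n/m)\sqrt m\,\lambda_P(m)=\sqrt{6|\Omega_n|}\,P(x_0)\,u_P(n),
\end{equation}
where $u_P(n)$ is $(6/|\Omega_n|)^{1/2}$ times the sum over $m$. The functions $u_P$ and $Y_P=u_P^2$ are multiplicative. Deligne's bound shows that $u_P(p^j)=\lambda_P(p^j)+O(jp^{-1/2})$ and that
\begin{equation}\label{eq:majorant}
Y_P(n)\leq\cM(n):=d(n)^2\prod_{p\mid n}(1+p^{-1/2})^5.
\end{equation}

\section{Theta Series and a Mixed Moment}

\subsection{Pairs of rational points}

If $x=\mathbf x/n$ and $x'=\mathbf x'/n'$ are rational points of heights $n$ and $n'$, then
\begin{equation}\label{eq:repulsion}
|x-x'|^2=\frac{2(nn'-\scal{\mathbf x,\mathbf x'})}{nn'}.
\end{equation}
We use a congruence to make the numerator large.

\begin{lm}\label{lm:pairs}
Let $\alpha\in S^2$, $N\geq1$ and $0<\theta\ll1$. The number of triples $(n,x,y)$ with
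$$
n\leq N,\qquad x,y\in\Omega_n\cap C_\theta(\alpha),\qquad n|\scal{x-y,\alpha}|\leq8
$$
is $\ll1+N^\eps(N\theta)^2$, uniformly in $\alpha$.
\end{lm}

\begin{proof}
By \eqref{eq:repulsion}, rational points of height at most $N$ are $1/N$-separated. So the triples with $x=y$ number $O(1+N^2\theta^2)$.

If $x\neq y$, write $\mathbf x=nx$ and $n(x-y)=g\mathbf h$, with $\mathbf h\in\Z^3$ primitive and $g\geq1$. Then
\begin{equation}\label{eq:slab}
|\mathbf h|\leq2N\theta,\qquad|\scal{\mathbf h,\alpha}|\leq8.
\end{equation}
The equation $|y|=1$ reads $2\scal{\mathbf x,\mathbf h}=g|\mathbf h|^2$. Hence $x$ and $\mathbf h$ determine the triple, and
\begin{equation}\label{eq:cong}
\scal{\mathbf x,\mathbf h}\equiv0\pmod q,\qquad\text{where } q=|\mathbf h|^2/\gcd(|\mathbf h|^2,2).
\end{equation}

Fix $\mathbf h$, choose $\mathbf w\in\Z^3$ with $\scal{\mathbf w,\mathbf h}=1$, and put $\phi(\mathbf x)=\det(\mathbf x,\mathbf h,\mathbf w)$. If $\mathbf x$ and $\mathbf x'$ both satisfy \eqref{eq:cong}, then multiplying the two determinants gives
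$$
\phi(\mathbf x)\phi(\mathbf x')\equiv\det\begin{pmatrix}\scal{\mathbf x,\mathbf x'}&0&*\\0&0&1\\ *&1&*\end{pmatrix}=-\scal{\mathbf x,\mathbf x'}\pmod q.
$$
Attach to $x$ the Gaussian integer $z=n+i\phi(\mathbf x)$, and define $z'$ likewise. Then
$$
\Re(z\overline{z'})\equiv nn'-\scal{\mathbf x,\mathbf x'}\pmod q,
$$
and in particular $q$ divides $z\bar z$. So the ideal $\mathfrak a=(z,q)$ of $\Z[i]$ satisfies $\mathfrak a\bar{\mathfrak a}\subset(q)$. If two distinct points $x,x'$ give the same ideal, then $q$ divides $z\overline{z'}$, hence also $nn'-\scal{\mathbf x,\mathbf x'}$. By \eqref{eq:repulsion} this forces $|x-x'|\geq|\mathbf h|/N$.

There are $O(N^\eps)$ ideals dividing $q$. Each $\mathbf h$ therefore accounts for $O(N^\eps(N\theta)^2|\mathbf h|^{-2})$ points $x\in C_\theta(\alpha)$. Finally, the slab \eqref{eq:slab} contains $O(H^2)$ lattice points of length at most $H$, for any $H\geq1$. A dyadic summation over $|\mathbf h|$ finishes the proof.
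\end{proof}

\subsection{The mixed moment}

\begin{prop}\label{prop:mixed}
Uniformly for $\alpha\in S^2$ and $K\geq1$,
$$
\sum_{\nu\leq K}\sum_{P\in\cB_\nu}P(x_0)^2P(\alpha)^2\ll K^{2+\eps}.
$$
\end{prop}

\begin{proof}
Consider the cusp form of weight $k=2\nu+2$
$$
F(z)=\sum_{P\in\cB_\nu}P(x_0)P(\alpha)f_P(z)=\sum_{n\geq1}\beta(n)n^{\nu+1/2}e(nz).
$$
The newforms that occur share the eigenvalue $\lambda_P(2)$, hence also their Fricke sign. Thus $(\Im z)^k|F(z)|^2$ is invariant under the Fricke extension of $\Gamma_0(2)$, which has a fundamental domain inside $|\Re z|\leq\frac12$, $\Im z\geq\frac12$. Integrating over this strip gives
$$
\|F\|^2\ll(4\pi)^{-k}\sum_{n\geq1}\beta(n)^2\,\Gamma(k-1,2\pi n).
$$
Here $\Gamma(k-1,2\pi n)\leq\Gamma(k-1)\min(1,2^{k}e^{-\pi n})$ and $|\beta(n)|\leq k\,d(n)$. By \eqref{eq:norm} and the orthogonality of newforms,
$$
\sum_{P\in\cB_\nu}P(x_0)^2P(\alpha)^2\ll k^{\eps-1}\Big(1+\sum_{n\leq k}\beta(n)^2\Big).
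$$
We express $\beta(n)$ through \eqref{eq:shimura} and \eqref{eq:addition}, and apply Cauchy--Schwarz to the sum over divisors. It then suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{m\leq4K}\frac{A_m}m\ll K^{2+\eps},\qquad A_m=\sum_{\nu\leq K}(2\nu+1)\Big(\sum_{x\in\Omega_m}L_\nu(\scal{x,\alpha})\Big)^2.
\end{equation}

Let $r=1/K$ and
$$
\Phi(x,y)=\frac{\mu(C_r(x)\cap C_r(y))}{\mu(C_r)^2}=\sum_{\nu\geq0}(2\nu+1)\frac{h_r(\nu)^2}{\mu(C_r)^2}L_\nu(\scal{x,y}).
$$
The average of $L_\nu(\scal{\sigma x,y})$ over the rotations $\sigma$ fixing $\alpha$ is $L_\nu(\scal{x,\alpha})L_\nu(\scal{y,\alpha})$. By positivity and Lemma \ref{lm:cap},
$$
A_m\leq4\sum_{x,y\in\Omega_m}\int\Phi(\sigma x,y)\,d\sigma.
$$
By antipodal symmetry we may restrict to $\scal{x,\alpha}\geq0$. The kernel $\Phi$ is at most $4K^2$ and vanishes at distances $\geq2/K$, while $\sigma x$ traces a circle of radius $\asymp|x-\alpha|$. So the integral is $O(K^2/(1+K|x-\alpha|))$, and it vanishes unless
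$$
|\scal{x-y,\alpha}|<2/K,\qquad|y-\alpha|<|x-\alpha|+2/K.
$$
We split dyadically according to $N/2<m\leq N$ and $\theta/2<|x-\alpha|+2/K\leq\theta$. By Lemma \ref{lm:pairs}, each part contributes to \eqref{eq:goal} at most
$$
\ll\frac{K}{N\theta}\big(1+K^\eps(N\theta)^2\big)\ll K^{2+\eps},
$$
because $1/K\ll N\theta\ll K$.
\end{proof}

\section{A Maximal Large Sieve}

\subsection{A fourth moment of sums of Kloosterman sums}

Fix a smooth $g\geq0$, supported in $[1/2,4]$ and equal to $1$ on $[1,3]$. For $K\geq2$ define
$$
\cK(m,n)=2\pi\sum_{k\text{ even}}i^kg\Big(\frac{k-1}K\Big)\sum_{c\text{ even}}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
$$

\begin{lm}\label{lm:fourth}
If $X^2\leq K^9$, then
$$
\sum_{m,n\leq X\ \mathrm{odd}}|\cK(m,n)|^4\ll K^\eps\big(X^2+X^4K^{-7}\big).
$$
\end{lm}

\begin{proof}
Selberg's identity $S(m,n;c)=\sum_{a\mid(m,n,c)}a\,S(mn/a^2,1;c/a)$ gives, for odd $m$ and $n$,
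$$
\cK(m,n)=\sum_{a\mid(m,n)}\cK(mn/a^2,1).
$$
By the divisor bound, the sum in the lemma is $\ll X^\eps\sum_a\sum_{l\leq X^2/a^2}|\cK(l,1)|^4$. It is thus enough to show that
\begin{equation}\label{eq:onevar}
\sum_{M/2<l\leq M}|\cK(l,1)|^4\ll K^\eps\big(M+M^2K^{-7}\big)\qquad(1\leq M\leq K^9).
\end{equation}

By \cite[Cor.~8.2]{ILS},
$$
2\sum_{k\text{ even}}i^kg\Big(\frac{k-1}K\Big)J_{k-1}(x)=-\frac K{\sqrt x}\,\Im\Big(e^{i(x-\pi/4)}\check g\Big(\frac{K^2}{2x}\Big)\Big)+O\Big(\frac x{K^4}\Big),
$$
where $\check g(v)=\int_0^\infty g(\sqrt u)(2\pi u)^{-1/2}e^{iuv}du$ is a Schwartz function. By Weil's bound the error term contributes $O(\sqrt M/K^4)$ to $\cK(l,1)$. Its contribution to \eqref{eq:onevar} is $O(M^3K^{-16})$, which is admissible since $M\leq K^9$. In the main term, the moduli $c>C:=K^{\eps-2}\sqrt M$ contribute $O(1)$ to $\cK(l,1)$. What remains is the real part of
$$
\Sigma(l)=\sum_{c\leq C,\ c\text{ even}}\frac{S(l,1;c)}c\,e\Big(\frac{2\sqrt l}c\Big)\,w\Big(\frac{\sqrt l}{cK^2}\Big),
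$$
where $w$ is a fixed smooth function with $y^jw^{(j)}(y)\ll_j1$.

We majorize the range of $l$ smoothly and expand $|\Sigma(l)|^4$. This gives a sum over $c_1,\dots,c_4\leq C$ of terms
\begin{equation}\label{eq:term}
\sum_{l}\Psi(l)\,e(2\beta\sqrt l)\prod_{j=1}^4\frac{S(l,1;c_j)}{c_j},\qquad\beta=\frac1{c_1}+\frac1{c_2}-\frac1{c_3}-\frac1{c_4},
\end{equation}
with $\Psi$ supported on $l\asymp M$ and $\Psi^{(j)}\ll_jM^{-j}$. Let $q=\mathrm{lcm}(c_1,\dots,c_4)$. The map $(a_j)\mapsto\sum a_j/c_j$ is a homomorphism from $\prod\Z/c_j\Z$ onto $q^{-1}\Z/\Z$. Opening the Kloosterman sums, we can therefore write the product in \eqref{eq:term} as $\sum_{b\bmod q}s_b\,e(bl/q)$ with $|s_b|\leq1/q$. By Poisson summation, \eqref{eq:term} is at most
$$
\frac1q\sum_{b\in\Z}|I(b/q)|,\qquad I(\xi)=\int\Psi(y)\,e(\xi y+2\beta\sqrt y)\,dy.
$$

Put $Z=1+|\beta|\sqrt M$. The second derivative test gives $I(\xi)\ll M/\sqrt Z$. Once $M|\xi|$ exceeds a sufficiently large multiple of $Z$, two integrations by parts give $I(\xi)\ll M(M|\xi|)^{-2}$. Hence \eqref{eq:term} is
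$$
\ll\frac1q\Big(\Big(1+\frac{qZ}M\Big)\frac M{\sqrt Z}+q\Big)\ll\frac Mq+\frac{M^{1/4}}{\min_j\sqrt{c_j}}.
$$
At most $d(q)^4$ quadruples have a given $q$. Summing over the $c_j$, we obtain $O(K^\eps M+M^{1/4}C^{7/2})$, which proves \eqref{eq:onevar}.
\end{proof}

\subsection{The maximal inequality}

For the sum below, Deligne's bound gives $X^{1+\eps}K^2$. When $K^3\le X\le K^{7/2}$ we save a factor $K^{1/2}$.

\begin{prop}\label{prop:maxsieve}
Let $a^{(1)},\dots,a^{(J)}$ be vectors of norm at most $1$ in $\ell^2(\cF_K)$, where $J\ll K^2$. Then
$$
\sum_{n\leq X\ \mathrm{odd}}\ \max_{j\leq J}\Big|\sum_{P\in\cF_K}a^{(j)}_P\lambda_P(n)\Big|^2\ll(XK)^\eps\big(K^4+XK^{3/2}+X^{3/2}K^{-1/4}\big).
$$
\end{prop}

\begin{proof}
If $K<2$ or $X^2>K^9$, the claim follows from Deligne's bound. Otherwise, partition the odd $n\leq X$ into sets $\cS_j$ according to an index at which the maximum is attained. The contribution of $\cS_j$ is at most the operator norm of the matrix
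$$
G_j=\Big(\sum_{P\in\cF_K}\lambda_P(m)\lambda_P(n)\Big)_{m,n\in\cS_j}.
$$
We sum the Petersson formula for $\Gamma_0(2)$ over even $k$ with the weight $g((k-1)/K)$. By positivity and \eqref{eq:norm} we get, for any $b_n$,
$$
\sum_{P\in\cF_K}\Big|\sum_nb_n\lambda_P(n)\Big|^2\ll K^{1+\eps}\Big(K\sum_n|b_n|^2+\Big|\sum_{m,n}b_m\overline{b_n}\,\cK(m,n)\Big|\Big).
$$
Put $Q_j=\sum_{m,n\in\cS_j}|\cK(m,n)|^4$. The restriction of $\cK$ to $\cS_j\times\cS_j$ has Hilbert--Schmidt norm at most $|\cS_j|^{1/2}Q_j^{1/4}$. By H\"older's inequality,
$$
\sum_j\|G_j\|\ll K^{1+\eps}\sum_j\big(K+|\cS_j|^{1/2}Q_j^{1/4}\big)\leq K^{1+\eps}\Big(JK+X^{1/2}J^{1/4}\Big(\sum_jQ_j\Big)^{1/4}\Big).
$$
The sets $\cS_j\times\cS_j$ are disjoint, so Lemma \ref{lm:fourth} bounds $\sum_jQ_j$, and the claim follows.
\end{proof}

\section{From the large sieve to small-scale equidistribution}

\subsection{Smoothing}

Let $0<r\leq R/4$ and $f_r=\one_{C_r}/\mu(C_r)$. As in \cite{LPS,HR,BG}, we enclose the cap between two convolutions. The kernels $k^\pm=\one_{C_{R\pm2r}}*f_r*f_r$ satisfy $k^-\leq\one_{C_R}\leq k^+$. By Lemma \ref{lm:cap} they act on $\cH_\nu$ by scalars
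$$
\hat k^\pm(\nu)\ll R^2(1+R\nu)^{-3/2}(1+r\nu)^{-3}.
$$
Write $\nu_P$ for the degree of $P$, and let $K$ run through the powers of two. Then
\begin{equation}\label{eq:smooth}
D_n(\alpha,R)\ll|\Omega_n|Rr+\sum_\pm\sum_K|G_K^\pm(n,\alpha)|,
\end{equation}
where $G^\pm_K(n,\alpha)=\sum_{P\in\cF_K}\hat k^\pm(\nu_P)P(\alpha)W_n(P)$. Fix a sign and put $a_P(\alpha)=\hat k^\pm(\nu_P)P(x_0)P(\alpha)$. Proposition \ref{prop:mixed} gives
\begin{equation}\label{eq:coeff}
\sum_{P\in\cF_K}a_P(\alpha)^2\ll K^\eps N_K,\qquad N_K:=\frac{K^2R^4}{(1+RK)^3(1+rK)^6}.
\end{equation}
By \eqref{eq:weyl} and Cauchy--Schwarz,
\begin{equation}\label{eq:block}
\frac1X\sum_{n\leq X}G^\pm_K(n,\alpha)^2\ll X^\eps\sum_{m\leq X\text{ odd}}\Big|\sum_{P\in\cF_K}a_P(\alpha)\lambda_P(m)\Big|^2.
\end{equation}
The same inequality holds with a supremum over $\alpha$ inside both outer sums.

\subsection{A prescribed center: proof of Theorem \ref{thm:center}}

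We must show that $\sum_{n\leq X}D_n(\alpha,R)^2\ll X^{2+\eps}R^2$. If $R\leq X^{-1/2}$, then any $x,y\in C_R(\alpha)$ satisfy $X|\scal{x-y,\alpha}|\leq1$. Lemma \ref{lm:pairs} gives
$$
\sum_{n\leq X}|\Omega_n\cap C_R(\alpha)|^2\ll X^{2+\eps}R^2,
$$
and the sum of $|\Omega_n|^2\mu(C_R)^2$ obeys the same bound.

If $R\geq X^{-1/2}$, take $r=X^{-1/2}/4$. By \eqref{eq:DI} and \eqref{eq:coeff}, the left side of \eqref{eq:block} is
$$
\ll(XK)^\eps(K^2+X)N_K\ll(XK)^\eps XR^2(1+rK)^{-4}.
$$
We sum over $K$ in \eqref{eq:smooth} by Minkowski's inequality. Since $(|\Omega_n|Rr)^2\ll X^{1+\eps}R^2$, the theorem follows.

\subsection{All centers at once: proof of Theorem \ref{thm:maximal}}

The inner sum in \eqref{eq:block} is a spherical polynomial in $\alpha$ of degree at most $K$. By Bernstein's inequality on great circles, its supremum norm is at most twice its maximum modulus on a fixed $1/(2K)$-net, which we may take to have $O(K^2)$ points. Proposition \ref{prop:maxsieve} and \eqref{eq:coeff} now give
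\begin{align*}
\frac1X\sum_{n\leq X}\sup_\alpha G^\pm_K(n,\alpha)^2&\ll(XK)^\eps\big(K^4+XK^{3/2}+X^{3/2}K^{-1/4}\big)N_K\\
&\ll(XK)^\eps\,\frac{Rr^{-3}+XRr^{-1/2}+X^{3/2}R^{9/4}}{(1+rK)^3}.
\end{align*}
Here we bounded $(1+RK)^{-3}$ by $(RK)^{-3}$ in the first two terms and by $(RK)^{-7/4}$ in the third. Choose $r=(XR)^{-2/5}/4$, which is at most $R/4$ because $X^2R^7\geq1$. Then \eqref{eq:smooth} and Minkowski's inequality yield
$$
\frac1X\sum_{n\leq X}\sup_\alpha D_n(\alpha,R)^2\ll X^\eps\big((XR)^{6/5}+X^{3/2}R^{9/4}\big).
$$
The two terms equal $(XR^2)^2(X^2R^7)^{-2/5}$ and $(XR^2)^2(X^2R^7)^{-1/4}$, and the second is the larger.

\subsection{Equidistribution and covering: proof of Corollaries \ref{coro:equi} and \ref{coro:covering}}

It suffices to treat $X/2<n\leq X$ with $X$ large. Put $\eta=X^{-\delta/3}$ and consider the $O(\eta^{-1}\log X)$ radii $R=(1+\eta)^{-j}$, $j\ge0$, that exceed $X^{-2/7+\delta}/2$. For each of them, Theorem \ref{thm:maximal} shows that the inequality
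$$
\sup_\alpha|D_n(\alpha,R)|\leq\eta|\Omega_n|\mu(C_R)
$$
fails for $O(\eta^{-2}X^{1-7\delta/4+\eps})$ heights. In total we discard $O(X^{1-3\delta/4+\eps})$ heights. Intermediate radii follow from the monotonicity of $|\Omega_n\cap C_R(\alpha)|$ in $R$.

For a prescribed center and $R\geq X^{-1/2+\delta}/2$ we use Theorem \ref{thm:center} instead, which replaces $7\delta/4$ by $2\delta$. This proves Corollary \ref{coro:equi}. Letting $\delta$ tend to zero slowly gives Corollary \ref{coro:covering}.

\section{Asymptotics for the variance}

\subsection{Reduction to single degrees}

The Weyl sums vanish in odd degree, so in this section $\nu\geq2$ is even. For $P\in\cB_\nu$ put
$$
\pi_P=\frac{3P(x_0)^2}{2\nu+1},\qquad S_\nu(n)=\sum_{P\in\cB_\nu}\pi_PY_P(n).
$$
By \eqref{eq:addition} and \eqref{eq:weyl}, for odd $a$ and $b$,
\begin{equation}\label{eq:gram}
\sum_{P\in\cB_\nu}\pi_Pu_P(a)u_P(b)=\frac1{2\sqrt{|\Omega_a||\Omega_b|}}\sum_{x\in\Omega_a}\sum_{y\in\Omega_b}L_\nu(\scal{x,y}).
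\end{equation}
In particular $S_\nu(1)=1+2L_\nu(0)\leq3$, and so $S_\nu(n)\leq3\cM(n)$. Parseval's identity gives
\begin{equation}\label{eq:rho}
\rho(n,R)=\sum_\nu b_R(\nu)(2\nu+1)S_\nu(n),\qquad b_R(\nu)=\frac{2h_R(\nu)^2}{\mu(C_R)}.
\end{equation}
Applied to the even part of $\one_{C_R}$, it also gives $\sum_\nu b_R(\nu)(2\nu+1)=1-R^2/2$ for $R\leq1$. By Lemma \ref{lm:cap}, for all integers $K\geq1$,
$$
b_R(K)\ll R^2(1+RK)^{-3},\qquad b_R(K)-b_R(K+1)\ll\min(R,1/K)^3.
$$
Let $E_n(K)=\sum_{\nu\leq K}(2\nu+1)(S_\nu(n)-1)$. Partial summation in \eqref{eq:rho} yields
\begin{equation}\label{eq:partial}
\sup_{R\leq R_0}|\rho(n,R)-1|\ll R_0^2+\sum_{K\geq1}|E_n(K)|\min(R_0,1/K)^3.
\end{equation}

\subsection{Small heights and symmetric squares}

The next lemma uses the amplifier of Iwaniec and Sarnak \cite{IS}. A stronger bound for $P(x_0)$ is due to VanderKam \cite{VanderKam}.

\begin{lm}\label{lm:small}
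We have $S_\nu(n)=1+O(\nu^{-1/6})$ for odd $n\leq\nu^{1/6}$, and $\pi_P\ll\nu^{-1/13}$ for $P\in\cB_\nu$.
\end{lm}

\begin{proof}
Let $a,b\leq N=\nu^{1/6}$ in \eqref{eq:gram}. The terms $x=\pm y$ contribute $\one_{a=b}$. In the other terms $1-\scal{x,y}^2\geq N^{-2}$. Since $|L_\nu(t)|\leq\nu^{-1/2}(1-t^2)^{-1/4}$ and $|\Omega_a|\ll N^{3/2}$, they contribute $O(N^2\nu^{-1/2})=O(1/N)$. This proves the first claim.

It also shows that the matrix \eqref{eq:gram}, indexed by odd $a,b\leq N$, has bounded norm. Hence $\pi_P\sum_{a\leq N}Y_P(a)\ll1$ for each $P$. As $\lambda_P(p^2)=\lambda_P(p)^2-1$, we have $Y_P(p)+Y_P(p^2)\geq1/2$ for all large primes $p$. Summing over $p\leq\sqrt N$ gives the second claim.
\end{proof}

Let $s_P(a)=\lambda_P(a^2)$ if $a$ is odd and squarefree, and $s_P(a)=0$ otherwise. We combine the large sieve of Duke and Kowalski \cite{DK} with Linnik's idea of raising a short sum to a high power.

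\begin{lm}\label{lm:sym}
Let $r=144$, $A\geq\nu^{1/12}$ and $|\sigma_a|\leq1$. Then
$$
\sum_{P\in\cB_\nu}\Big|\sum_{a\leq A}\sigma_as_P(a)\Big|^{2r}\ll A^{2r}(\log2A)^{O(1)}.
$$
\end{lm}

\begin{proof}
Let $P\neq P'$ lie in $\cB_\nu$. Their symmetric square lifts are cuspidal, and they are distinct by \cite[Thm 4.1.2]{Ramakrishnan}. So $L(s,\mathrm{Sym}^2f_P\times\mathrm{Sym}^2f_{P'})$ is entire. It has degree nine, bounded level and archimedean parameters $O(\nu)$, so it is $O((\nu+|s|)^2)$ on $\Re s=3/4$ by convexity. The series $\sum_ms_P(m)s_{P'}(m)m^{-s}$ is this $L$-function times an Euler product that is uniformly bounded for $\Re s\geq3/4$. Mellin inversion gives
$$
\sum_ms_P(m)s_{P'}(m)e^{-m/M}\ll\nu^2M^{3/4}.
$$
For $P=P'$ the sum is $O(M(\log2M)^8)$. Since $|\cB_\nu|\ll\nu$, duality yields
\begin{equation}\label{eq:DK}
\sum_{P\in\cB_\nu}\Big|\sum_{m\leq M}z_ms_P(m)\Big|^2\ll\big(M(\log2M)^8+\nu^3M^{3/4}\big)\sum_m|z_m|^2.
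\end{equation}

In the $r$-th power of the sum over $a$, write $a_1\cdots a_r=mt$ with $m$ squarefree, $t$ squarefull and $(m,t)=1$. The power becomes
$$
\sum_t\ \prod_{p^j\|t}\lambda_P(p^2)^j\sum_{m\leq A^r/t}z_{m,t}\,s_P(m).
$$
Here $z_{m,t}$ is independent of $P$, and $|z_{m,t}|\leq d_r(m)d_r(t)$ with $d_r$ the $r$-fold divisor function. Only exponents $j\leq r$ occur, so the product is at most $3^{r\omega(t)}$ in modulus. By \eqref{eq:DK} and Minkowski's inequality, the norm of the power in $\ell^2(\cB_\nu)$ is
$$
\ll(\log2A)^{O(1)}\big(A^r+\nu^{3/2}A^{7r/8}\big)\sum_{t\text{ squarefull}}3^{r\omega(t)}d_r(t)t^{-7/8}.
$$
The series converges, and $\nu^{3/2}\leq A^{r/8}$.
\end{proof}

\subsection{Power saving: proof of Theorem \ref{thm:power}}

We show that, with $c_0=1/3744$ and an absolute $B\geq3$,
\begin{equation}\label{eq:mean}
\sum_{n\leq X}|S_\nu(n)-1|\ll X\nu^{-c_0}(\log X)^B.
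\end{equation}
This implies $\sum_{n\leq X}|E_n(K)|\ll XK^{2-c_0}(\log X)^B$, and the theorem follows from \eqref{eq:partial}.

Write $Y_P=1*y_P$ on the odd integers and put $\Delta(m)=\sum_P\pi_Py_P(m)$, so that $S_\nu=1*\Delta$. Let $N=\nu^{1/6}$. By Lemma \ref{lm:small} and M\"obius inversion, $\Delta(m)=\one_{m=1}+O(d(m)/N)$ for $m\leq N$. Hence
$$
\frac1X\sum_{n\leq X}|S_\nu(n)-1|\ll\nu^{-1/7}+\sum_{N<m\leq X}\frac{|\Delta(m)|}m.
$$
We have $y_P(p)=\lambda_P(p^2)+O(p^{-1/2})$ and $y_P(p^j)\ll j^2$. Therefore
$$
y_P(m)=\sum_{ab=m,\ (a,b)=1}s_P(a)g_P(b),
$$
where $|g_P|$ is bounded by a fixed multiplicative function $G$ with $G(p)\ll p^{-1/2}$ and $G(p^j)\ll j^2$. In particular $\sum_bG(b)b^{-2/3}$ converges. It remains to bound
$$
\sum_b\frac1b\sum_{N/b<a\leq X}\frac1a\Big|\sum_P\pi_Pg_P(b)s_P(a)\Big|.
$$

Since $|s_P(a)|\leq3^{\omega(a)}$, the terms $b>\sqrt N$ contribute $O(N^{-1/6}(\log X)^3)$. For $b\leq\sqrt N$ we split the sum over $a$ into ranges $A/2<a\leq A$ with $A\geq\nu^{1/12}$. With suitable $\sigma_a\in\{0,\pm1\}$, each range contributes at most
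$$
\frac{2G(b)}{bA}\sum_P\pi_P\Big|\sum_{a\leq A}\sigma_as_P(a)\Big|\ll\frac{G(b)}b\big(\max_P\pi_P\big)^{1/288}(\log X)^{O(1)},
$$
by H\"older's inequality and Lemma \ref{lm:sym}. Lemma \ref{lm:small} now gives \eqref{eq:mean}.

\subsection{The threshold: proof of Theorem \ref{thm:threshold}}

For typical $n$ the numbers $Y_P(n)$ are products of about $\log\log n$ independent factors, and \eqref{eq:rho} averages about $R^{-2}$ of them. The transition is the one known from Derrida's random energy model \cite{Derrida}.

Put $\ell=\log\log X$ and $K_*=(\log X)^{(B+4)/c_0}$. Since $\eps$ is arbitrary, it suffices to prove (i) and (ii) for all but $o(X)$ odd $n\leq X$, with $\log X$ in place of $\log n$.

\smallskip
\noindent\textbf{Step 1: Making the prime factors independent.}
Let $y=\exp(\ell^{40})$ and $I_j=(ye^{j/\ell^2},ye^{(j+1)/\ell^2}]$ for $j\geq0$. A \emph{box} is a set
$$
\{mp_1\cdots p_J\mid p_i\in I_{j_i}\text{ prime}\},
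$$
where $j_1<\dots<j_J$ and $m$ is odd with no prime factor above $y$. Distinct boxes are disjoint. We call a box \emph{good} if it lies in $[1,X]$, if $|J-\ell|\leq\ell^{2/3}$, and if
$$
H(m):=\cM(m)+\sum_\nu\nu^{c_0/2-1}|S_\nu(m)-1|\leq\ell^{41B+42}.
$$

The good boxes cover all but $o(X)$ odd $n\leq X$, for the following reasons.
\begin{itemize}
\item Only $O(X/\ell)$ integers have two prime factors, possibly equal, in the same $I_j$.
\item The mean of $\log m$ is $O(\log y)$, so $m\leq y^\ell$ with $O(X/\ell)$ exceptions.
\item By \eqref{eq:majorant} and \eqref{eq:mean}, $\sum_{m\leq y^\ell}H(m)/m\ll\ell^{41(B+1)}$. So the condition on $H(m)$ removes $O(X/\ell)$ further integers.
\item As $4^{\omega(m)}\leq H(m)$, the condition on $J$ follows from the Hardy--Ramanujan theorem.
\item Two elements of such a box differ by a factor $1+O(1/\ell)$. So the boxes that leave $[1,X]$ contain $O(X/\ell)$ integers up to $X$.
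\end{itemize}

Fix a good box and choose $n$ in it uniformly at random. The primes $p_i$ are then independent. Put $v_P=3P(x_0)^2Y_P(m)$ and $Z_P=\prod_iY_P(p_i)$, so that
$$
(2\nu+1)S_\nu(n)=\sum_{P\in\cB_\nu}v_PZ_P.
$$
The bound for $H(m)$ and Proposition \ref{prop:mixed} with $\alpha=x_0$ give
\begin{equation}\label{eq:weights}
E_m(K)\ll K^{2-c_0/2}\ell^{O(1)},\qquad\sum_{\nu_P\leq K}v_P^2\ll K^{2+o(1)}\ell^{O(1)}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Moments.}
Let $\xi\in[0,4]$ be the square of a Sato--Tate random variable. Then
$$
C(s):=\E\,\xi^s=\frac{\Gamma(2s+1)}{\Gamma(s+1)\Gamma(s+2)},\qquad C(1)=1,\qquad C'(1)=\frac12.
$$
An interval $I_j$ with left endpoint $x$ contains $\asymp\pi(x)/\ell^2$ primes, and $Y_P(p)=\lambda_P(p)^2+O(p^{-1/2})\leq5$ for these. Let $P\neq P'$ have degree at most $K_*$. By \eqref{eq:ST}, the joint distribution function of $Y_P(p_i)$ and $Y_{P'}(p_i)$ is within $O(\ell^{-17})$ of that of two independent copies of $\xi$. Thus, if $\phi$ and $\psi$ have bounded supremum and bounded total variation on $[0,5]$,
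\begin{equation}\label{eq:BV}
\E\,\phi(Y_P(p_i))\psi(Y_{P'}(p_i))=\E\phi(\xi)\,\E\psi(\xi)+O(\ell^{-17}).
\end{equation}
In particular $\E Z_P^s=C(s)^J(1+O(\ell^{-16}))$ for each fixed $s>0$.

\smallskip
\noindent\textbf{Step 3: Small caps.}
Let
$$
R_0=(\log X)^{-1/4-\eps},\qquad K_0=(\log X)^{1/4+\eps/2},\qquad T=(\log X)^{1/2+\eps/2}.
$$
By \eqref{eq:mean}, the terms $K>K_*$ in \eqref{eq:partial} have mean $o(1)$ over $n\leq X$. In a good box, the terms $K\leq K_0$ have expectation $\ll(R_0K_0)^3\ell^{O(1)}=o(1)$.

For the remaining terms put $Z_P^*=Z_P\one_{Z_P\leq T}$, and let $\Xi$ be a product of $J$ independent copies of $\xi$. For $s>1$ close enough to $1$,
$$
\E\,\Xi\one_{\Xi>T}\leq T^{1-s}C(s)^J\ll\ell^{-16},
$$
because $C'(1)=1/2$ and $J\sim\ell$. To evaluate $\E Z_P^*Z_{P'}^*$, replace the pairs $(Y_P(p_i),Y_{P'}(p_i))$ one at a time by pairs of independent copies of $\xi$. At each step, let $a$ and $a'$ be the products of the other $J-1$ factors. The function of the pair $(t,t')$ being replaced is
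$$
aa'\cdot t\one_{at\leq T}\cdot t'\one_{a't'\leq T}.
$$
By \eqref{eq:BV} the step costs $O(\ell^{-17}\E aa')=O(\ell^{-17})$. The same argument applies to $\E Z_P^*$. Hence
$$
\E Z_P,\quad\E Z_P^*,\quad\E Z_P^*Z_{P'}^*\qquad\text{are all equal to }1+O(\ell^{-16}).
$$

Now let $K_0<K\leq K_*$, and let $P$ run over $\nu_P\leq K$. By \eqref{eq:weights} we have $\sum v_P\ll K^2$. Consequently $\E\sum v_P(Z_P-Z_P^*)\ll K^2\ell^{-16}$, and
$$
\E\Big|\sum v_P(Z_P^*-1)\Big|^2\ll T\sum v_P^2+K^4\ell^{-16}\ll K^4\ell^{-16}.
$$
Since $E_n(K)=E_m(K)+\sum v_P(Z_P-1)$, we obtain $\E|E_n(K)|\ll K^2\ell^{-8}$. These terms of \eqref{eq:partial} therefore have total expectation $O(\ell^{-7})$. Markov's inequality gives (i).

\smallskip
\noindent\textbf{Step 4: Large caps.}
Let $(\log X)^{-1/4+\eps}\leq R\leq1$. In a good box $\cM(n)\leq5^J\cM(m)\ll(\log X)^2$. So the degrees $\nu>K_*$ contribute $O((\log X)^2/(RK_*))=o(1)$ to \eqref{eq:rho}.

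For fixed $s\in(2/3,1)$ we have $b_R(\nu)\ll R^2(R\nu)^{-2/s}$. The other degrees thus contribute $O(R^{2-2/s}U)$, where
$$
U=\sum_{\nu_P\leq K_*}\nu_P^{-2/s}v_PZ_P
$$
does not depend on $R$. By subadditivity,
$$
\E U^s\leq\sum_{\nu_P\leq K_*}\nu_P^{-2}(1+v_P)\,\E Z_P^s\ll\ell^{O(1)}C(s)^J.
$$
Hence, with probability $1-o(1)$, we have for all these $R$
$$
\big(R^{2-2/s}U\big)^s\leq(\log X)^{(1-s)(1/2-2\eps)+\log C(s)+o(1)}.
$$
Since $C'(1)=1/2$, the exponent is negative for $s$ close enough to $1$. This proves (ii).

\subsection{Extreme heights: proof of Theorem \ref{thm:worst}}

By \eqref{eq:rho} we have $\rho(n,R)\leq3\cM(n)$. The product in \eqref{eq:majorant} is $\exp(O(\sqrt{\omega(n)}))$, and $d(n)\leq2^{(1+o(1))\log n/\log\log n}$. This gives the upper bound.

Since $S_4(1)=7/4$, some $P\in\cB_4$ has $\pi_P>0$. By \eqref{eq:rho} and Lemma \ref{lm:cap}, $\rho(n,1/4)\gg Y_P(n)$. Fix $\delta>0$. By \eqref{eq:ST}, the odd primes with $Y_P(p)\geq4-\delta$ have positive density. Let $n$ be the product of those up to $x$. Then $\omega(n)\sim\log n/\log\log n$ as $x\to\infty$, and $\rho(n,1/4)\gg(4-\delta)^{\omega(n)}$. Letting $\delta\to0$ gives the lower bound.

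\end{document}
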